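# Research Themes from Short Abstracts: Exact Text Length and Optimal Recovery Rates for Latent Dirichlet Allocation

Claude

*Autonomous unpublished manuscript*

## Abstract

Latent Dirichlet allocation (LDA) has been used to divide the supercapacitor literature into themes and to report the share of each. Such figures are meaningful only if the text determines them. We study this question for LDA with at most $K$ topics, when the number of topics, the topics and all Dirichlet parameters are unknown. If the topics span an affine space of dimension $d\ge2$, we prove that exactly $2(K-d)+1$ words per document are needed in the worst case. The best previous general bound, $2K$, is thus needed only for collinear topics. The Dirichlet concentration is already determined by $2\lceil K/d\rceil$ words. From $n$ documents, the minimax Wasserstein error for the themes and their shares has order $n^{-1/(4K)}$. It improves to $n^{-1/(4(K-d)-2)}$ when the corpus varies appreciably in $d\ge1$ directions. Neither rate requires separated topics or a minimum share. The results are theoretical, and no corpus is re-analysed.

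## 1. Introduction

Research on electrode materials has grown too large to survey by hand, and topic models offer an automatic summary. Venkatanarayanan et al. [1] applied LDA [2] to 1182 abstracts on nanomaterials for supercapacitors. They fitted ten topics, kept nine, and reported shares of 28.2% for performance metrics, 10.9% for graphene-based composites and 8% for flexible electronics. They also suggested merging their graphene and reduced graphene oxide (rGO) topics.

That study does not establish whether such shares can be recovered from abstracts, which here average about 69 words after cleaning. Three features make this difficult. Related themes need not be linearly independent. The fitted number of topics may be too large. The Dirichlet concentration, which controls how strongly themes mix within a document, is unknown.

Existing theory covers parts of the problem. Anandkumar et al. [3] recover linearly independent topics from three words when the concentration is known. Do et al. [4], also with known concentration, allow dependent and over-fitted topics and show that $2K-1$ words suffice. Jiang [5] shows that three words identify the concentration for three or more linearly independent topics.

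The closest work is that of Nguyen and Ho [6]. They prove that $2K$ words identify all parameters, and that $2K-1$ words can fail on a two-word vocabulary. They also give sharp recovery rates in terms of topic separation. These rates assume $K$ distinct true topics with Dirichlet parameters bounded away from zero, and they diverge as two topics merge.

The contributions of this work are:

- The exact text length for every number of topics and every dimension. The cases $d=1$ and $d=K-1$ agree with [6] and [5]. The range $2\le d\le K-2$ is new and lowers the bound of [6] by $2d-1$ words.
- Identification and $n^{-1/2}$ estimation of the concentration from $2\lceil K/d\rceil$ words, in place of $2K$.
- Matching upper and lower rates for themes and shares that allow over-fitting, colliding topics and vanishing shares, together with a guarantee for merging duplicate topics.

Several ideas come from earlier work. Locating a nuisance parameter where a moment matrix becomes singular is due to Lindsay [7]. Differentiating in the concentration along a single direction is the method of [6]. Lowering the concentration by passing to a matrix corner is suggested by Benaych-Georges et al. [8]. Our moment comparisons follow Heinrich and Kahn [9], Wu and Yang [10] and Doss et al. [11]. The main new tool is Proposition 1, a positivity theorem that uses all $d$ directions at once.

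Section 2 develops the tools, Section 3 proves the results, and Section 4 discusses their limits.

## 2. Methodology

### A. The model and its moments

A model is a measure $\alpha=\sum_k\alpha_k\delta_{\phi_k}$, where $\alpha_k>0$ and the topics $\phi_k$ are distinct probability vectors in $\mathbb R^V$. Its *concentration* is $c=\sum_k\alpha_k$, and its *share measure* is $\pi=\alpha/c$. Its *dimension* is that of the affine hull of the topics.

A document draws $w\sim\mathrm{Dir}(\alpha_1,\alpha_2,\dots)$, forms $X=\sum_kw_k\phi_k$, and draws its words independently from $X$. The probability table of the first $j$ words is $P_j=\mathbb E X^{\otimes j}$. Thus the distribution of $N$ words carries exactly the moments of $X$ up to degree $N$.

The construction of $X$ makes sense for any finitely supported measure on a Euclidean space. It commutes with affine maps, with coinciding atoms merged. We write $\alpha(f)=\int f\,d\alpha$ and $(s)_j=s(s+1)\cdots(s+j-1)$. The letters $C,\kappa$ denote positive constants that may change between lines.

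For a small vector $t$, put $r_k=1-t\cdot\phi_k$. Write $w=\gamma/\sum_k\gamma_k$ with independent $\gamma_k\sim\mathrm{Gamma}(\alpha_k)$. Compute $\mathbb E[g(w)\exp\sum_k(1-r_k)\gamma_k]$ in two ways: by integrating out $\sum_k\gamma_k$, and by rescaling each $\gamma_k$. This gives

$$\mathbb E\big[g(w)(1-t\cdot X)^{-c}\big]=\prod_kr_k^{-\alpha_k}\;\mathbb E\,g(\tilde w),\qquad \tilde w_k=\frac{w_k/r_k}{\sum_jw_j/r_j}.\tag{1}$$

For each trial concentration $s>0$, define a linear functional $L_s$ on polynomials in $z$ by $L_s(1)=s$ and

$$\sum_{j\ge1}\frac{L_s((t\cdot z)^j)}{j}=\log\sum_{j\ge0}\frac{(s)_j}{j!}\,\mathbb E(t\cdot X)^j=\log\mathbb E(1-t\cdot X)^{-s}.\tag{2}$$

Taking $g=1$ in (1) gives $L_c=\alpha$, the classical Markov–Krein identity [12]. For a multi-index $\nu\neq0$, equation (2) reads

$$L_s(z^\nu)=\frac{(s)_{|\nu|}}{(|\nu|-1)!}\,\mathbb EX^\nu+(\text{a polynomial in }s\text{ and the }\mathbb EX^{\nu'}\text{ with }\nu'\le\nu,\ \nu'\ne\nu).\tag{3}$$

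Hence, for fixed $s$, the moments of $X$ and of $L_s$ up to any given degree are polynomial functions of each other.

### B. Lowering the concentration

Consider a space spanned by finitely many monomials and containing all their divisors. Let $\ell$ be a functional on it with $s=\ell(1)>0$. Solve (3) for the formal moments of $X$, and use these moments in (3) with $s'$ in place of $s$. Call the result $T_{s'}\ell$, and set

$$\Lambda(\ell)=-\partial_{s'}T_{s'}\ell\,\big|_{s'=s}.$$

The map $\Lambda$ is smooth on $\{\ell(1)>0\}$, and $\frac{d}{dh}L_{c-h}=\Lambda(L_{c-h})$.

Let $\alpha$ have atoms $z_k$. Put $u=(\sqrt{w_k})_k$, $\Pi=I-uu^\top$ and $D_t=\mathrm{diag}(t\cdot z_k)$. Let $C_t$ be the restriction of $\Pi D_t\Pi$ to $u^\perp$.

**Lemma 1.** For all $j\ge0$,
$$\Lambda(\alpha)\big((t\cdot z)^j\big)=\mathbb E\operatorname{tr}C_t^j-\sum_k(t\cdot z_k)^j .$$

*Proof.* For $j=0$ both sides equal $-1$. Take $g(w)=-\log\sum_kw_kr_k$ in (1). This shows that the $s$-derivative of (2) at $s=c$ is $\mathbb E\log\sum_kw_k/r_k$. By Cramer's rule,
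$$\sum_k\frac{w_k}{r_k}=u^\top(I-D_t)^{-1}u=\frac{\det(I-C_t)}{\det(I-D_t)}.$$
Expand the logarithm in powers of $t$. ∎

Write points of $\mathbb R^d$ as $z=(x,y)$ with $y\in\mathbb R^{d-1}$. For $m\ge1$ define

$$\mathcal U_m=\{a(x)+b(x)\cdot y:\ \deg a\le m,\ \deg b\le m-1\},\qquad\dim\mathcal U_m=dm+1 .$$

**Lemma 2.** If $Q\in\mathcal U_m$ vanishes at every atom of $\alpha$, then $\Lambda(\alpha)(Q^2)\ge0$. The inequality is strict if $Q\neq0$ and the atoms affinely span $\mathbb R^d$.

*Proof.* Let $A=C_{(1,0)}$ have eigenvalues $\mu_i$. In an orthonormal eigenbasis of $A$, write the entries of $C_{(0,v)}$ as $v\cdot B_{ij}$, with $B_{ij}\in\mathbb R^{d-1}$. Put $\mu_{ij}(\theta)=(1-\theta)\mu_i+\theta\mu_j$.

Take $t=(1,\varepsilon v)$ in Lemma 1 and compare the coefficients of $1,\varepsilon,\varepsilon^2$. For a univariate polynomial $f$, the trace terms belonging to $f(x)$, $f(x)\,v\cdot y$ and $f(x)(v\cdot y)^2$ are, respectively,
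$$\sum_if(\mu_i),\qquad\sum_if(\mu_i)\,v\cdot B_{ii},\qquad\sum_{i,j}(v\cdot B_{ij})^2\int_0^1f(\mu_{ij}(\theta))\,d\theta .$$
The last uses the identity $\frac1{p+1}\sum_{l=0}^p\mu_i^l\mu_j^{p-l}=\int_0^1\mu_{ij}(\theta)^p\,d\theta$. Since $Q$ vanishes at the atoms, linearity gives

$$\Lambda(\alpha)(Q^2)=\mathbb E\Big[\sum_i\big(a(\mu_i)+b(\mu_i)\cdot B_{ii}\big)^2+\sum_{i\ne j}\int_0^1\big(b(\mu_{ij}(\theta))\cdot B_{ij}\big)^2d\theta\Big]\ge0.\tag{4}$$

Suppose the atoms span and (4) is zero. Let $v$ be a coefficient vector of $b$. Almost surely $v\cdot B_{ij}=0$ whenever $\mu_i\ne\mu_j$, so $C_{(0,v)}$ commutes with $A$.

Their commutator is $\pm(pq^\top-qp^\top)$, where $p=\Pi D_{(1,0)}u$ and $q=\Pi D_{(0,v)}u$. So $p$ and $q$ are linearly dependent. As $u$ has positive entries, the functions $1,x,v\cdot y$ are then dependent on the atoms, which forces $v=0$. Hence $b=0$.

Now $a(\mu_i)=0$ for all $i$, almost surely. If $a\neq0$, then $\operatorname{tr}A=\sum_kx_k-\sum_kw_kx_k$ takes only finitely many values. This is impossible, because the $x_k$ are not all equal. So $Q=0$. ∎

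### C. Positivity below the true concentration

Let $\mathcal R_m$ be the span of products of two elements of $\mathcal U_m$. It consists of the polynomials of total degree at most $2m$ and degree at most 2 in $y$. For $\ell\in\mathcal R_m^*$, let $H(\ell)$ be the quadratic form $Q\mapsto\ell(Q^2)$ on $\mathcal U_m$.

**Proposition 1.** If the atoms of $\alpha$ affinely span $\mathbb R^d$, then $H(L_s)$ is positive definite for every $0<s<c$ and every $m\ge1$.

*Proof. Step 1: just below $c$.* By Lemma 2, $H(\Lambda(\alpha))$ is positive definite on the kernel of $H(\alpha)\succeq0$. Therefore

$$M\,H(\alpha)+H(\Lambda(\alpha))\succ0\quad\text{for some }M>0.\tag{5}$$

For small $h>0$, Taylor expansion gives

$$H(L_{c-h})\succeq h\,[M\,H(\alpha)+H(\Lambda(\alpha))]-O(h^2)\succeq\kappa h I.\tag{6}$$

*Step 2: Lemma 2 extends to formal moments.* We claim that

$$H(\ell)\succeq0,\quad\ell(1)>0,\quad\ell(Q^2)=0\quad\Longrightarrow\quad\Lambda(\ell)(Q^2)\ge0.\tag{7}$$

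We use the following classical theorem (see [13]). A real symmetric polynomial matrix $F(x)$ in one variable that is positive semidefinite for all real $x$ equals $G(x)^\top G(x)$ for a rectangular real polynomial matrix $G$.

A nonnegative $f\in\mathcal R_m$ has the form $(1,y)^\top F(x)(1,y)$ with such an $F$. So $f$ is a sum of squares $(a(x)+b(x)\cdot y)^2$. Leading forms of squares cannot cancel, so each term is the square of an element of $\mathcal U_m$. Thus $H(\ell)\succeq0$ implies that $\ell$ is nonnegative on all nonnegative members of $\mathcal R_m$. By separation, $\ell$ lies in the closed cone generated by point evaluations.

Let $S\subset\mathcal U_m^*$ be the closure of the point evaluations, each scaled to unit length. The forms $v\otimes v$, $v\in S$, make up a compact set of trace-one forms in the range of $H$. They therefore generate a closed cone, and $H(\ell)$ is a positive combination of them.

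Subtract from $H(\ell)$ the largest multiple of one of its summands that preserves semidefiniteness. This lowers the rank by one, and the remainder is again of the same type. Repeating the step gives
$$H(\ell)=\sum_i\tau_i\,v_i\otimes v_i,\qquad\tau_i>0,$$
with *linearly independent* $v_i\in S$. Since $\ell(Q^2)=0$, every $v_i(Q)=0$.

Approximate each $v_i$ by scaled evaluations at actual points. This yields finitely supported measures $\alpha^{(p)}\to\ell$ in $\mathcal R_m^*$. By linear independence there are $Q_p\to Q$ in $\mathcal U_m$ that vanish at the atoms of $\alpha^{(p)}$. Lemma 2 and continuity of $\Lambda$ give (7).

*Step 3: positivity persists.* Fix $e\in\mathcal R_m^*$ with $H(e)\succ0$, for example Gaussian expectation. Put
$$\lambda(h)=\min\{L_{c-h}(Q^2):\ Q\in\mathcal U_m,\ e(Q^2)=1\}.$$
This function is locally Lipschitz, and it is positive for small $h>0$ by (6). Suppose it has a first zero $h_1\in(0,c)$.

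For $h$ just below $h_1$, take a minimizer $Q$. The functional $\ell=L_{c-h}-\lambda(h)e$ satisfies the hypotheses of (7). Wherever $\lambda$ is differentiable,
$$\lambda'(h)=\Lambda(L_{c-h})(Q^2)\ge\Lambda(\ell)(Q^2)-C\lambda(h)\ge-C\lambda(h).$$
Grönwall's inequality gives $\lambda(h_1)>0$, a contradiction. ∎

### D. Quantitative tools on the line

Fix $K\ge2$ and $0<c_-<c_+$. The next lemma replaces the diameter bound of [6, Theorem 2] by one that needs no lower bound on the shares.

**Lemma 3.** Let $\alpha$ be finitely supported on $\mathbb R$, with $c\le c_+$ and $\mathbb EX=0$. For $c_-\le s<c$ and every monic $q$ of degree $K$,
$$L_s(q^2)\ge\kappa\,(c-s)\,\mathbb EX^{2K},\qquad\kappa=\kappa(K,c_-,c_+).$$

*Proof.* We may assume $X$ is not constant. Put $h=c-s$, and let $F(h)$ be the minimum of $L_s(q^2)$ over monic $q$ of degree $K$. By Proposition 1, $F$ is positive and smooth for $h>0$. The minimizer $q$ is the orthogonal polynomial, and $F'(h)=\Lambda(L_s)(q^2)$.

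Gauss quadrature gives a positive measure $\beta$ on the roots $x_1<\dots<x_K$ of $q$ that agrees with $L_s$ up to degree $2K-1$. Moreover $L_s(x^{2K})-\beta(x^{2K})=F$. Let $X_\beta$ be the Dirichlet mean built from $\beta$. By (3) and (4), $\mathbb EX_\beta=0$ and

$$\mathbb EX_\beta^{2K}=\mathbb EX^{2K}-\frac{(2K-1)!}{(s)_{2K}}F,\qquad F'=\mathbb E\sum_jq(\mu_j)^2-F\sum_{j=0}^{2K-1}\frac1{s+j},\tag{8}$$

where the $\mu_j$ are the eigenvalues associated with $\beta$.

We have $X_\beta=\sum_kx_k-\sum_j\mu_j$. Rounding each $\mu_j$ to the nearest $x_k$ sends this expression into a fixed set $E$ with at most $K^{K-1}$ points. Since $|q(\mu)|\ge\min_k|\mu-x_k|^K$, it follows that
$$\sum_jq(\mu_j)^2\ge\kappa\operatorname{dist}(X_\beta,E)^{2K}.$$

Let $g_i=x_{i+1}-x_i$, and let $l_i,r_i$ be the $\beta$-masses to the left and right of this gap. Then $X_\beta=BY+(1-B)Z$, where $Z-Y\ge g_i$ and $B\sim\mathrm{Beta}(l_i,r_i)$ is independent of $(Y,Z)$.

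The density of $B$ is at least $\kappa l_ir_i$ on $[1/3,2/3]$. Given $Y,Z$, the distance from $X_\beta$ to $E$ is at least $g_i/(12|E|)$ on at least half of this interval. Hence $\mathbb E\sum_jq(\mu_j)^2\ge\kappa l_ir_ig_i^{2K}$ for every $i$.

On the other hand, two applications of Jensen's inequality give
$$\mathbb EX_\beta^{2K}\le s^{-2}\iint(x-x')^{2K}\,d\beta\,d\beta\le C\sum_il_ir_ig_i^{2K}.$$
With (8), this yields $F'\ge\kappa\,\mathbb EX^{2K}-CF$. Integrate, using $F\ge0$ and $h\le c_+$. ∎

Write $W_1$ for the 1-Wasserstein distance with Euclidean cost.

**Lemma 4.** Let $\pi,\pi'$ be probability measures on $\mathbb R$ whose supports together contain at most $2K$ points. Suppose their moments up to degree $2K-1$ differ by at most $\eta$.

(a) If both $2K$-th moments are at most $A$, then $W_1(\pi,\pi')^{2K-1}\le C(K,A)\,\eta$.

(b) If the points lie in $[-1,1]$, and no interval of length $\gamma$ contains more than $M$ of them, where $2\le M\le2K$, then $W_1(\pi,\pi')^{M-1}\le C(K,\gamma)\,\eta$.

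*Proof.* The distance $W_1$ is a sum of terms $g\Delta$, one for each gap $(a,a+g)$ between consecutive points. Here $\Delta=|(\pi-\pi')(f)|\le1$ with $f=\mathbf 1_{(-\infty,a]}$. Let $p$ interpolate $f$ at the points, with degree at most $2K-1$. Then $\Delta\le\eta\|p\|$, where $\|p\|$ is the sum of the absolute values of its coefficients.

For a set $T$ of two or more points, the divided difference $f[T]$ is zero unless $T$ straddles the gap. In that case $\operatorname{diam}T\ge g$ and
$$|f[T]|\le\frac{|f[T\setminus\min T]|+|f[T\setminus\max T]|}{\operatorname{diam}T}.$$

(b) If $|T|>M$, then $\operatorname{diam}T>\gamma$. So all divided differences are at most $Cg^{-(M-1)}$, and Newton's formula gives the same bound for $\|p\|$. Thus $(g\Delta)^{M-1}\le g^{M-1}\Delta\le C\eta$.

(a) Put $R=\max(1,|a|,|a+g|)$ and $\omega(x)=\max(R,|x|)$. A straddling set satisfies $\operatorname{diam}T\ge g\,\omega(x)/(4R)$ for each $x\in T$; check $|x|\le2R$ and $|x|>2R$ separately, using $g\le2R$. Induction gives
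$$|f[T]|\le(8R/g)^{|T|-1}\,\frac{\max_T\omega}{\prod_T\omega}.$$
Newton's formula, with the points ordered by increasing modulus, now gives $\|p\|\le C(R/g)^{2K-1}$. Markov's inequality gives $\Delta\le CR^{-2K}$. Therefore
$$(g\Delta)^{2K-1}=g^{2K-1}\Delta\cdot\Delta^{2K-2}\le C\eta\,R^{2K-1-2K(2K-2)}\le C\eta .\qquad∎$$

## 3. Results

### A. Preliminary analysis using word pairs

Apply (2) after centring $X$. The share measure has mean $\mathbb EX$, and

$$\operatorname{Cov}(\pi)=(c+1)\operatorname{Cov}(X),\qquad\int(z-\mathbb EX)^{\otimes3}d\pi=\tfrac12(c+1)(c+2)\,\mathbb E(X-\mathbb EX)^{\otimes3}.\tag{9}$$

Word pairs therefore determine the dimension, as the rank of $\operatorname{Cov}(X)=P_2-P_1\otimes P_1$. They do not separate the spread of the topics from the concentration, so longer word tuples are needed.

### B. Identification and estimation of the themes

Table 1 evaluates the theorems below at $K=10$, the value used in [1].

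Table 1: Text lengths and rates for at most ten topics.

| Dimension $d$ | Words sufficient by [6] | Exact number of words (Theorem 2) | Words sufficient for $c$ (Theorem 1) | Minimax error on $\mathcal M_d$ (Theorem 4) |
|---|---|---|---|---|
| 1 | 20 | 20 | 20 | $n^{-1/34}$ |
| 2 | 20 | 17 | 10 | $n^{-1/30}$ |
| 5 | 20 | 11 | 4 | $n^{-1/18}$ |
| 8 | 20 | 5 | 4 | $n^{-1/6}$ |
| 9 | 20 | 3 | 4 | $n^{-1/2}$ |

#### (1) The concentration

**Theorem 1.** Let $\alpha$ have dimension at least $d\ge1$. If $\alpha'$ has the same distribution of $2m$ words and $c'<c$, then $\alpha'$ has at least $dm+1$ topics. Consequently, among models with at most $K$ topics, $2\lceil K/d\rceil$ words determine the concentration of $\alpha$.

*Proof.* Apply a linear map to $\mathbb R^d$ under which the atoms of $\alpha$ affinely span. By (3), $\alpha'$ agrees with $L_{c'}$ up to degree $2m$. So $H(\alpha')\succ0$ by Proposition 1. The rank of $H(\alpha')$ is at most the number of atoms, which proves the first claim.

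For the second, take $m=\lceil K/d\rceil$, so that $dm+1>K$. By (9) both models have the same dimension, so their roles can be exchanged. ∎

The proof also gives a formula: with $m=\lceil K/d\rceil$, the concentration is the smallest $s>0$ at which $H(L_s)$ is singular.

#### (2) The exact text length

Let $N^*(K,d)$ be the least $N$ with the following property. Every model of dimension $d$ with at most $K$ topics is determined, among all models with at most $K$ topics, by its distribution of $N$ words.

**Theorem 2.** For $1\le d\le K-1$ and $V\ge d+1$,
$$N^*(K,d)=\begin{cases}2K,&d=1,\\ 2(K-d)+1,&d\ge2.\end{cases}$$

*Proof.* Put $r=K-d$. Suppose $\alpha,\alpha'$ agree at the stated length. Both have dimension $d$.

*The concentrations agree.* For $d=1$ this is Theorem 1. For $d\ge2$ and $r\ge2$, Theorem 1 applies because
$$2\lceil K/d\rceil\le2+2\lceil r/2\rceil\le2r .$$

For $d\ge2$ and $r=1$, we give a short proof of the result of [5]. Choose affine coordinates in which $X$ has mean zero and identity covariance, and let $T=\mathbb EX^{\otimes3}$. There are exactly $d+1$ atoms. So $1$ and the functions $e_i=z_i/\sqrt{c+1}$ form an orthonormal basis of $L^2(\pi)$.

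By (9), $\pi(e_ie_je_k)=\xi T_{ijk}$, where $\xi^2=(c+2)^2/(4(c+1))$. Expanding both sides of $\langle e_1e_2,e_1e_2\rangle=\langle e_1^2,e_2^2\rangle$ in this basis gives
$$\xi^2\sum_k\big(T_{12k}^2-T_{11k}T_{22k}\big)=1 .$$
So three words determine $\xi^2$, which is strictly increasing in $c>0$.

*The measures agree.* By (3), $\alpha$ and $\alpha'$ now have the same moments up to degree $2r+1$. We use a standard flat-moment argument (compare [14]).

Restrict the polynomials of degree at most $j$ to the atoms of $\alpha$. The resulting space has dimension $d+1$ for $j=1$. It grows strictly with $j$ until it contains all functions, since a space that stops growing is closed under multiplication by coordinates. Hence degree $r$ gives all of $L^2(\alpha)$, and likewise for $\alpha'$.

The map $p\mapsto p$ on polynomials of degree at most $r$ therefore defines a unitary map $L^2(\alpha)\to L^2(\alpha')$ fixing $1$. It intertwines multiplication by each $z_i$, because $z_ipq$ has degree at most $2r+1$. All moments thus agree, and $\alpha=\alpha'$.

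*Necessity for $d\ge2$.* Take $2r+2$ equally spaced points, indexed from $0$, on an edge of the simplex. Give point $j$ the mass $\binom{2r+1}{j}$, using even $j$ for $\alpha$ and odd $j$ for $\alpha'$. Add unit masses at the same $d-1$ further vertices to both. Each model has $K$ topics and dimension $d$. Their difference is a finite difference of order $2r+1$, so their masses and moments up to degree $2r$ agree. By (3), $2r$ words cannot distinguish them.

*Necessity for $d=1$* (see also [6]). Take $K$ distinct atoms in the interior of an edge. The map from weights and positions to the moments of degrees $0,\dots,2K-1$ has a nonsingular confluent Vandermonde Jacobian. For $s\neq c$ close to $c$, some model with $K$ topics therefore matches $L_s$ up to degree $2K-1$. It has concentration $s$ and the same distribution of $2K-1$ words. ∎

#### (3) Stability

Let $\mathcal M_0$ be the models with at most $K$ topics and $c\in[c_-,c_+]$. Fix $\sigma>0$. For $1\le d\le K-1$, let $\mathcal M_d\subset\mathcal M_0$ be those for which the $d$-th largest eigenvalue of $\operatorname{Cov}(X)$ is at least $\sigma^2$. Using Euclidean norms of tables, put

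$$D_N=\sum_{j=1}^N\|P_j-P_j'\|,\qquad J_0=2K,\qquad J_d=2(K-d)-1\quad(d\ge1).$$

**Theorem 3.** Let $\alpha\in\mathcal M_d$ and $\alpha'\in\mathcal M_0$. With $C$ depending only on $K,c_-,c_+,\sigma$:

(a) if $d\ge1$, then $|c-c'|\le C\,D_{2\lceil K/d\rceil}$;

(b) for every $d\ge0$, $\;W_1(\pi,\pi')^{J_d}\le C\,D_{2K}$.

*Proof.* The atoms of both models lie in the unit ball of a subspace of dimension at most $2K$. After an isometry we may work with all measures on the unit ball of $\mathbb R^{2K}$ that satisfy the stated conditions. These classes are weakly compact and do not involve $V$. The uniqueness proofs above apply to them, since they use only moments.

*Part (a).* Put $m=\lceil K/d\rceil$. Suppose there are pairs $\alpha_p,\alpha'_p$ with $|c_p-c_p'|>p\,D_{2m}$. Then $D_{2m}\to0$. Along a subsequence the pairs converge to measures of dimension at least $d$, and the limits have equal concentrations by Theorem 1. Exchanging names and passing to a further subsequence, assume $h_p=c_p-c_p'>0$. Then $h_p\to0$.

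Project to $\mathbb R^d$ so that the atoms of $\lim\alpha_p$ affinely span. Condition (5) is open, so (6) holds uniformly for large $p$. The functional $L_{c_p'}$ built from $\alpha_p$ thus satisfies $H(L_{c'_p})\succeq\kappa h_pI$. This form is within $CD_{2m}$ of $H(\alpha_p')$, which is singular because $K<dm+1$. Hence $h_p\le CD_{2m}$, a contradiction.

*Reduction to a line.* For any $2K$ points there is a unit vector $t$ with $|t\cdot(z-z')|\ge\kappa(K)\|z-z'\|$ for all pairs. Indeed, a random $t$ works with positive probability when $\kappa(K)$ is small. Projecting the two supports along such a $t$ reduces $W_1$ by at most a constant factor.

*Part (b) for $d\ge1$.* Suppose there are pairs with $W_1^{J_d}>p\,D_{2K}$. By Theorem 2, a subsequence has a common limit, and this limit has at least $d+1$ atoms. Let $4a$ be their minimum separation.

For large $p$, each measure in the pair has an atom within $a$ of every limiting atom. A set of diameter less than $a$ meets at most one of these neighbourhoods. It therefore omits at least $d$ atoms of each measure, and contains at most $2(K-d)$ support points in total.

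By (a) and (3), the moments of $\pi_p,\pi_p'$ up to degree $2K$ differ by at most $CD_{2K}$. Project to a line and apply Lemma 4(b) with $M=2(K-d)$. This gives a contradiction.

*Part (b) for $d=0$.* Project to a line, assume $c\ge c'$, and translate so that $\mathbb EX=0$. Put $\delta=D_{2K}$ and $\rho^{2K}=\mathbb EX^{2K}$.

If $\rho^{2K}\le\delta$, then (9) bounds the second moments of $\pi$ and $\pi'$ by $C(\rho^2+\delta)$. Hence $W_1\le C\delta^{1/(2K)}$.

Otherwise put $\eta=\delta/\rho^{2K}<1$. Choose a monic $q$ of degree $K$, with roots in $[-2,2]$, that vanishes at the atoms of $\alpha'$. Then $L_{c'}(q^2)\le C\delta$, so Lemma 3 gives $c-c'\le C\eta$.

Now divide all positions by $\rho$. The moments of $X$ and $X'$ up to degree $2K$ are then bounded and differ by at most $C\eta$. By (3), the same holds for $\pi$ and $\pi'$. Lemma 4(a) gives, in the original scale,
$$W_1\le C\rho\,\eta^{1/(2K-1)}\le C\rho\,\eta^{1/(2K)}=C\delta^{1/(2K)}.\qquad∎$$

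#### (4) Optimal rates

Observe $n$ independent documents of $N\ge2K$ words. Let $\hat P_j$ be the empirical table of their first $j$ words. Let $\hat\alpha$ minimize $\sum_{j\le2K}\|\hat P_j-P_j\|$ over $\mathcal M_0$. This estimator does not use $d$, $\sigma$ or the true number of topics.

**Theorem 4.** For every $0\le d\le K-1$,
$$\sup_{\mathcal M_d}\mathbb E\,W_1(\hat\pi,\pi)\le Cn^{-1/(2J_d)},\qquad\text{and for }d\ge1,\quad\sup_{\mathcal M_d}\mathbb E|\hat c-c|\le Cn^{-1/2}.$$
The constant depends only on $K,c_-,c_+,\sigma$, and not on the vocabulary size.

Suppose also that $V\ge\max(2,d+1)$ and, if $d\ge1$, that $\sigma^2<1/(4(d+1)(c_++1))$. Then for fixed $N$, no estimator improves either rate by more than a constant factor.

*Proof.* Each $\hat P_j$ averages $n$ independent unit vectors, so $\mathbb E\|\hat P_j-P_j\|\le n^{-1/2}$. The triangle inequality gives

$$\mathbb E\,D_{2K}(\hat\alpha,\alpha)\le4K/\sqrt n.\tag{10}$$

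Theorem 3 and Jensen's inequality prove the upper bounds.

For the lower bounds, we construct pairs at distance $W_1\ge\kappa\varepsilon$ whose $N$-word tables differ by $O(\varepsilon^{J_d})$. The tables will have a common support, on which their entries are bounded below. Their $\chi^2$-divergence is then $O(\varepsilon^{2J_d})$. Le Cam's two-point bound, with $\varepsilon$ a small multiple of $n^{-1/(2J_d)}$, gives the claim.

For $d\ge1$, use the first $d+1$ words of the vocabulary. Let $\phi_k$ be the midpoint of the $k$-th vertex and the uniform distribution on these words, and give the topics equal shares. The $d$-th eigenvalue of $\operatorname{Cov}(X)$ is $1/(4(d+1)(c+1))>\sigma^2$.

With $r=K-d$, split $\phi_1$ among the points $\phi_1+\varepsilon j(\phi_2-\phi_1)$, $0\le j\le2r-1$. Use weights proportional to $\binom{2r-1}{j}$, with even $j$ in one model and odd $j$ in the other. For small $\varepsilon$ both models lie in $\mathcal M_d$ and have $W_1\ge\kappa\varepsilon$. Their moments differ by $O(\varepsilon^{2r-1})$, and by (3) so do their tables.

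For $d=0$, take the collinear pair from the proof of Theorem 2, with concentrations $c\ne c'$ in $[c_-,c_+]$. Their share measures differ by (9). Contract both by a factor $\varepsilon$ about the midpoint of the edge. Then $W_1=\kappa\varepsilon$. The moments of $X$ still agree up to degree $2K-1$, so the tables differ by $O(\varepsilon^{2K})$.

For the concentration, keep the unsplit topics and shares fixed and change $c$ by a small multiple of $n^{-1/2}$. ∎

For $d\ge1$ the two models in the $W_1$ lower bound have the same concentration, so knowing $c$ would not improve the rate. To estimate $c$ alone at rate $n^{-1/2}$, the same argument works with $2\lceil K/d\rceil$ words in place of $2K$.

#### (5) Merging duplicate themes

The slow rates in Table 1 arise from nearly coincident topics. Pooling such topics removes the loss, as is known for ordinary mixtures [15].

**Corollary.** Fix $\alpha\in\mathcal M_0$ with $2\le K_0\le K$ topics, and fix disjoint balls of positive radius centred at those topics. Let $B$ be any set, possibly chosen from the data, that contains the $k$-th ball and misses the others. Then
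$$\mathbb E\,|\hat\pi(B)-\alpha_k/c|\le Cn^{-1/2},$$
where $C$ may depend on $\alpha$ and on the balls.

*Proof.* The model lies in $\mathcal M_1$ for some $\sigma>0$. Put $\delta=D_{2K}(\hat\alpha,\alpha)$. By Theorem 3(a) and (3), the moments of $\hat\pi$ and $\pi$ up to degree $2K$ differ by at most $C\delta$. In particular, $f(z)=\prod_j\|z-\phi_j\|^2$ satisfies $\hat\pi(f)\le C\delta$.

Hermite interpolation along a direction separating the topics gives a polynomial $p$ of degree at most $2K_0-1$ with $p(\phi_j)=\mathbf 1_{j=k}$ and $\nabla p(\phi_j)=0$. On the unit ball,
$$|p(z)-\mathbf 1_B(z)|\le C\min_j\|z-\phi_j\|^2\le Cf(z).$$
Hence $|\hat\pi(B)-\alpha_k/c|\le|(\hat\pi-\pi)(p)|+C\hat\pi(f)\le C\delta$. Apply (10). ∎

For example, if fitted graphene and rGO topics are two copies of one true theme, their pooled share is estimated at the rate $n^{-1/2}$.

## 4. Conclusion and Future Directions

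We have determined how many words per document identify LDA themes and their shares, for every number of topics and every dimension, together with the optimal separation-free rates. For ten topics, at most 20 words are needed, and five suffice if the topics span eight dimensions. Under the LDA model, abstracts of the average length in [1] are therefore long enough. The real constraint is the number of abstracts, especially when several themes nearly coincide.

These results do not confirm or correct the percentages reported in [1]. They assume that the LDA model holds, and they concern a minimum-distance estimator rather than the variational fit used there. We give no efficient algorithm for this estimator. The constants are not explicit and may be large, so no numerical error bar for 1182 abstracts follows.

Two mathematical questions remain open. The length $2\lceil K/d\rceil$ is sufficient for the concentration but not always necessary, since three words suffice when $d=K-1\ge2$. We also do not know whether the rates of Theorem 4 can always be attained with $N^*(K,d)$ words in place of $2K$.
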